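\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
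\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}

\title{Noncommutative Fargues--Fontaine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Jiang and Liu asked whether the Fargues--Fontaine curve has noncommutative deformations whose vector bundles form its tilted hearts, as noncommutative tori do for elliptic curves. We construct such a family $X^\theta$ by completing the crossed product $A_{\mathrm{inf}}[1/p]\rtimes\varphi^{\Z}$ with respect to a real parameter $\theta$. Vector bundles on $X^\theta$ are the cokernels of matrices that become invertible at the \'etale point and at the crystalline point. For irrational $\theta$ they form the heart of slope $\theta$. Limiting members of the family give coherent sheaves on the curve and Banach--Colmez spaces.

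We deduce this from a description of all perfect complexes on the relative curve over any affinoid perfectoid space. We also prove a normal form theorem and an index theorem, and we determine when two of the curves $X^\theta$ are Morita equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stability condition in the sense of Bridgeland \cite{Bri} equips a triangulated category with a one-parameter family of hearts $\cP(\phi,\phi+1]$. On a complex elliptic curve, all of them have a geometric meaning. Those of rational slope are copies of the category of coherent sheaves. Those of irrational slope are the categories of holomorphic vector bundles on noncommutative tori, by work of Polishchuk and Schwarz (see \cite{PS}, \cite{Pol}).

Let $E$ be a nonarchimedean local field with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $F$ be an algebraically closed perfectoid field over $\mathbb F_q$, and let $X$ be the associated Fargues--Fontaine curve \cite{FF}. Le Bras \cite{LB} identified one tilted heart in $D^b(X)$ with the category of Banach--Colmez spaces. Du, Jiang and Liu \cite{DJL} studied the whole family. They showed that the heart $\cA_\theta$ of irrational slope $\theta$ is neither Noetherian nor Artinian, and they asked whether it is the category of vector bundles on a noncommutative deformation of $X$ (see \cite[\S 6.2]{DJL}). The aim of this paper is to construct such deformations.

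We begin with the construction. Write $W$ for the $\cO_E$-Witt vectors and $k$ for the residue field of $F$. Put
\[
A=W(\cO_F)[1/\pi],\qquad A^{\et}=W(F)[1/\pi],\qquad A^{\cris}=W(k)[1/\pi].
\]
These rings carry the $\pi$-adic valuation $v$ and the Frobenius $\varphi$. For $\theta\in\R$, consider the Banach algebra
\[
\D_\theta=\Big\{\sum_{j\in\Z}a_j\Phi^j \;:\; a_j\in A,\ \ v(a_j)-j\theta\to\infty \text{ as } |j|\to\infty\Big\},\qquad \Phi a=\varphi(a)\Phi ,
\]
with the valuation $\min_j(v(a_j)-j\theta)$. It maps to the algebras $\D_\theta^{\et}$ and $\D_\theta^{\cris}$ built in the same way from $A^{\et}$ and $A^{\cris}$. For irrational $\theta$, these two are division algebras. We think of $X^\theta$ as the spectrum of $\D_\theta$ with these two points removed.

\begin{definition}\label{def:intro}
A square matrix $\Xi\in M_n(\D_\theta)$ is \emph{primitive} if it is invertible over $\D_\theta^{\et}$ and over $\D_\theta^{\cris}$. A \emph{primitive module} is a left module of the form $\D_\theta^n/\D_\theta^n\Xi$ with $\Xi$ primitive. For irrational $\theta$, we call primitive modules \emph{vector bundles on $X^\theta$}. They form a full subcategory $\Bun(X^\theta)$ of the category of $\D_\theta$-modules.
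\end{definition}

The terminology follows the primitive elements of \cite{FF}. The algebras $\D_\theta$ vary like the rings of functions on concentric circles. In particular, the family has one-sided germs $\D_{\lambda^\pm}$ at each rational number $\lambda$, and germs $\D_{\pm\infty}$ at infinity (see \S\ref{sec:crossed}). Primitive modules make sense over all of them.

\begin{theorem}\label{thm:hearts}
For every irrational number $\theta$, there is an equivalence
\[
\Bun(X^\theta)\simeq\cA_\theta .
\]
The primitive modules over $\D_{\lambda^\pm}$ and $\D_{\pm\infty}$ give all the remaining hearts $\cP(\phi,\phi+1]$ and $\cP[\phi,\phi+1)$. In particular:
\begin{enumerate}
\item primitive $\D_{-\infty}$-modules are equivalent to coherent sheaves on $X$;
\item for $E=\Q_p$, primitive $\D_{0^-}$-modules are equivalent to Banach--Colmez spaces.
\end{enumerate}
In each case, primitive modules are closed under kernels, cokernels and extensions in the category of all modules, and the equivalence preserves all $\Ext$ groups.
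\end{theorem}

\begin{remark}\label{rem:meaning}
The question in \cite{DJL} does not fix a definition of noncommutative deformation. We follow Soibelman and Vologodsky \cite{SV}, for whom coherent sheaves on a noncommutative quotient are modules over a crossed product that are finite over the ring of functions. Proposition \ref{prop:fredholm} shows that primitivity is exactly the derived form of this finiteness condition. By Theorem \ref{thm:hearts}.(1), the curve $X$ itself is the member of the family at $-\infty$. As in \cite{SV}, vector bundles are not projective over the crossed product. See \S\ref{sec:tori} for a comparison with noncommutative tori.
\end{remark}

Theorem \ref{thm:hearts} comes from a derived equivalence that holds over an arbitrary affinoid base. The rings above make sense for a perfectoid Tate $\mathbb F_q$-algebra $R$, with $R^\circ$, $R$, $R^\circ/R^{\circ\circ}$ in place of $\cO_F$, $F$, $k$. For an interval $I\subset\R$, put $\D_I=\bigcap_{\theta\in I}\D_\theta$. Let $\Prim(\D_I)$ be the category of perfect complexes of $\D_I$-modules that become acyclic over $\D_I^{\et}$ and over $\D_I^{\cris}$.

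\begin{theorem}\label{thm:derived}
Let $S=\Spa(R,R^+)$ be an affinoid perfectoid space over $\mathbb F_q$, and let $X_S$ be the relative Fargues--Fontaine curve. For every nonempty interval $I\neq\R$, there is an exact $E$-linear equivalence
\[
\ind\colon\Prim(\D_I)\xrightarrow{\ \sim\ }\Perf(X_S).
\]
It is compatible with base change in $S$ and with shrinking $I$.
\end{theorem}

The left side involves only $\pi$-adically complete Witt vectors and Frobenius. A primitive matrix defines a family of Fredholm difference operators over the curve, and $\ind$ takes its index bundle. Thus the derived category does not change with $\theta$, while the category of modules inside it rotates through the tilted hearts.

The next theorem describes the bundles on $X^\theta$ explicitly. For a primitive matrix $\Xi$, define
\[
\rk_\theta(\Xi)=v(\det\Xi^{\cris})-v(\det\Xi^{\et})\in\Z+\theta\Z,
\]
where $\det$ is the Dieudonn\'e determinant.

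\begin{theorem}\label{thm:index}
Let $R=F$, and let $\theta$ be irrational. We have the following results.
\begin{enumerate}
\item After adding an identity block and multiplying on both sides by invertible matrices over $\D_\theta$, every primitive matrix becomes diagonal, with entries of the forms
\[
1,\qquad \pi^d\Phi^h-[y],\qquad (\pi-[y])^m .
\]
Here $y$ is a pseudo-uniformizer, $m\geq1$, $h\ne0$, $\gcd(d,h)=1$ and $d-h\theta>0$.
\item If $M$ is the cokernel of a primitive matrix $\Xi$, then
\[
\rk_\theta(\Xi)=\deg(\ind M)-\theta\cdot\rk(\ind M).
\]
This number is nonnegative, and it vanishes only if $\Xi$ is invertible. It identifies $K_0(\Bun(X^\theta))$ with the ordered group $\Z+\theta\Z$.
\item For irrational $\theta'$, the categories $\Bun(X^\theta)$ and $\Bun(X^{\theta'})$ are equivalent if and only if $\theta-\theta'\in\Z$. Every equivalence preserves the ranks in \textup{(2)}.
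\end{enumerate}
\end{theorem}

Finally, Definition \ref{def:intro} gives the right notion of a family of objects of the heart, once free modules are replaced by projective ones.

\begin{theorem}\label{thm:families}
Let $S$ be as in Theorem \ref{thm:derived}, let $\theta$ be irrational, and let $M\in\Prim(\D_\theta)$. For a point $s\in S$, the following conditions are equivalent.
\begin{enumerate}
\item The geometric fiber of $\ind M$ at $s$ lies in $\cA_\theta$.
\item Over some rational neighborhood of $s$, the complex $M$ is homotopy equivalent to a complex of finite projective modules in degrees $-1,0$.
\end{enumerate}
In particular, condition \textup{(1)} is open on $S$.
\end{theorem}

We indicate the origin of the ideas. A different completion of $A_{\mathrm{inf}}[\Phi^{\pm1}]$, the $(\pi,[\varpi])$-adic one, appears in the work of Ansch\"utz and Le Bras \cite{ALB}. They use it to compute extensions of $v$-sheaves, and in particular of Banach--Colmez spaces. Our method is a nonarchimedean version of the classical theory of Toeplitz operators (see \cite{BS}), in which an operator is Fredholm when its symbol is invertible. The proof of the index formula imitates Szeg\H{o}'s limit theorem. Primitivity is also analogous to Ranicki's criterion for finite domination by two Novikov rings \cite{Ran}. We use the classification of vector bundles from \cite{FF}, and do not reprove it.

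\subsection*{Outline of the paper}
In \S\ref{sec:prelim}, we recall the facts about Fargues--Fontaine curves that we need. In \S\ref{sec:toeplitz}, we resolve $\D_I$ by two Toeplitz algebras. In \S\ref{sec:ind}, we construct the functor $\ind$ and prove Theorem \ref{thm:derived}. Theorems \ref{thm:hearts} and \ref{thm:index} are proved in \S\ref{sec:bundles}, and Theorem \ref{thm:families} in \S\ref{sec:families}. In \S\ref{sec:final}, we return to the continuum envelope of \cite{DJL} and to noncommutative tori.

\subsection*{Notation and Conventions}
Norms are written additively, as valuations $v$ with $v(\pi x)=1+v(x)$. On a Banach algebra we require only $v(xy)\geq v(x)+v(y)$. The valuation of a sequence or a matrix is the infimum over its entries. Modules are left modules, and matrices act on row vectors from the right. Perfect complexes over a ring are represented by bounded complexes of finite projective modules. Equalizers of categories are taken in stable $\infty$-categories. The letter $F$ always denotes an algebraically closed perfectoid field.

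\section{Fargues--Fontaine curves and tilted hearts}\label{sec:prelim}

\subsection{Period rings}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $\mathbb F_q$. Fix a pseudo-uniformizer $\varpi$, whose image we use after any base change. For $x\in R$, put
\[
\nu(x)=\sup\{c\in\Z[1/p]: x\in\varpi^cR^\circ\}.
\]
Then $R^\circ=\{\nu\geq0\}$ and $R^{\circ\circ}=\{\nu>0\}$. Put
\[
A=W(R^\circ)[1/\pi],\quad A^{\et}=W(R)[1/\pi],\quad A^{\cris}=W(R^\circ/R^{\circ\circ})[1/\pi],
\]
and $A^\partial=A^{\et}\times A^{\cris}$. These are Banach algebras for the $\pi$-adic valuation, and $\varphi$ is an isometric automorphism of each. The map $A\to A^{\et}$ is isometric, and the map $A\to A^{\cris}$ is surjective.

Let $B^b=A[1/[\varpi]]\subset A^{\et}$. It consists of the series $b=\sum_{i\gg-\infty}[x_i]\pi^i$ with $\nu(x_i)$ bounded below. For $r>0$, it has the submultiplicative Gauss valuation
\[
v_r(b)=\inf_i\,(i+r\nu(x_i))
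\]
(see \cite[Chapter 1]{FF}, \cite[\S 5.1]{KL}). For $b\in B^b$ and $a\in A$, this formula gives
\begin{equation}\label{eq:limits}
v_r(\varphi b)=v_{qr}(b),\qquad \lim_{r\to0}v_r(b)=v(b),\qquad \lim_{r\to\infty}v_r(a)=v(a^{\cris}).
\end{equation}

Let $U$ be the completion of $B^b$ for $\min(v_1,v_q)$, and let $V$ be its completion for $v_1$. The identity and the Frobenius of $B^b$ extend to homomorphisms
\[
\alpha\colon U\to V,\qquad \beta\colon U\to V
\]
respectively. Neither decreases valuations. The ring $U$ is the ring of functions on the annulus $Y_{S,[1,q]}$, and $X_S$ is obtained by gluing its two boundary circles along Frobenius. These rings do not depend on $R^+$.

\subsection{Perfect complexes}
We use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The category $\Perf(X_S)$ is the equalizer of
\[
\alpha^*,\beta^*\colon\Perf(U)\rightrightarrows\Perf(V).
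\]
\item Every perfect complex on $X_S$ is quasi-isomorphic to a bounded complex of vector bundles.
\item Every vector bundle on $X_S$ is a quotient of a finite sum of copies of $\cO(-n)$, for all $n\gg0$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[Proposition 2.6]{ALB} and its proof, which rests on Andreychev's descent theorem \cite{And}. Part (3) is due to Kedlaya and Liu; see \cite[Theorem II.2.6]{FS}.

For coprime integers $d$ and $h>0$, the bundle $\cO(d/h)$ is given by a free $U$-module with basis $\epsilon_0,\dots,\epsilon_{h-1}$ and the gluing
\begin{equation}\label{eq:standard}
\epsilon_0\mapsto\epsilon_1\mapsto\cdots\mapsto\epsilon_{h-1}\mapsto\pi^{-d}\epsilon_0 .
\end{equation}

\begin{lemma}\label{lem:generate}
For any $n_0$, each of the families $\{\cO(n)\}_{n\leq n_0}$ and $\{\cO(n)\}_{n\geq n_0}$ generates $\Perf(X_S)$ as a thick subcategory.
\end{lemma}

\begin{proof}
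By duality, it suffices to treat the first family. For a vector bundle $\cF$, Theorem \ref{thm:known}.(3) gives an exact sequence of vector bundles
\[
0\to\cF'\to\mathcal L_1\to\mathcal L_0\to\cF\to0,
\]
where the $\mathcal L_i$ are sums of members of the family. We have $\Ext^2(\cF,\cF')=0$ by Theorem \ref{thm:known}.(1). Hence $\cF$ is a direct summand of $[\mathcal L_1\to\mathcal L_0]$. We conclude by Theorem \ref{thm:known}.(2).
\end{proof}

\subsection{Tilted hearts}\label{sec:hearts}
Let $R=F$, and write $X=X_S$. By GAGA \cite[Proposition II.2.7]{FS}, $\Perf(X)$ is the bounded derived category $D^b(X)$ of the schematic curve. That curve is a Dedekind scheme with Picard group $\Z$, so $(\deg,\rk)$ identifies $K_0(X)$ with $\Z^2$. Each closed point is the image of the zero of $\pi-[y]$ for some pseudo-uniformizer $y$. By the classification theorem \cite[Chapter 8]{FF}, every object of $D^b(X)$ is a finite sum of shifts of the sheaves $\cO(\mu)$, $\mu\in\Q$, and $\cO_X/\mathfrak m_x^m$, $m\geq 1$.

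By a \emph{cut} we mean an irrational number, a symbol $\lambda^\pm$ with $\lambda\in\Q$, or one of $\pm\infty$. Cuts are compared with rational numbers in the usual way, with $\lambda^-<\lambda<\lambda^+$. For a cut $\vartheta$, the heart $\cA_\vartheta\subset D^b(X)$ consists of the finite sums of
\[
\text{torsion sheaves},\qquad \cO(\mu)\ \text{ with }\mu>\vartheta,\qquad \cO(\mu)[1]\ \text{ with }\mu<\vartheta .
\]
Up to shift, these are all the hearts $\cP(\phi,\phi+1]$ and $\cP[\phi,\phi+1)$ of the standard stability condition. We have $\cA_{-\infty}=\Coh(X)$. For $E=\Q_p$, the heart $\cA_{0^-}$ is equivalent to the category of Banach--Colmez spaces, by \cite[Theorem 1.2]{LB}.

\section{Crossed products and Toeplitz algebras}\label{sec:toeplitz}

In this section and the next, $R$ is arbitrary.

\subsection{Crossed products}\label{sec:crossed}
For a compact interval $I$, put $w_I(j)=\min_{\theta\in I}(-j\theta)$. Then $w_I(i+j)\geq w_I(i)+w_I(j)$. For a Banach space $N$ with an isometric automorphism $\varphi$, let
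\[
N\langle\Phi\rangle_I=\Big\{\sum_{j\in\Z}x_j\Phi^j: x_j\in N,\ v(x_j)+w_I(j)\to\infty\Big\},
\]
with the valuation $\min_j(v(x_j)+w_I(j))$. This construction preserves exact sequences of Banach spaces, by the open mapping theorem. If $N$ is a Banach algebra, then so is $N\langle\Phi\rangle_I$, with $\Phi x=\varphi(x)\Phi$. We put
\[
\D_I=A\langle\Phi\rangle_I,\qquad \D_I^\partial=A^\partial\langle\Phi\rangle_I=\D_I^{\et}\times\D_I^{\cris}.
\]
For a general interval, we take the intersection over its compact subintervals. The germs of the family are
\begin{gather*}
\D_{\lambda^+}=\bigcup_{c>\lambda}\D_{(\lambda,c]},\qquad
\D_{\lambda^-}=\bigcup_{c<\lambda}\D_{[c,\lambda)},\\
\D_{-\infty}=\bigcup_c\D_{(-\infty,c]},\qquad
\D_{+\infty}=\bigcup_c\D_{[c,\infty)},
\end{gather*}
and similarly for $\D^\partial$. Thus we have a ring $\D_\vartheta$ for every cut $\vartheta$.

\begin{definition}
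Let $\D$ be any of these rings. A perfect complex $M$ over $\D$ is \emph{primitive} if $\D^\partial\otimes_\D M$ is acyclic, or equivalently contractible. Primitive complexes form a thick subcategory $\Prim(\D)\subset\Perf(\D)$.
\end{definition}

The map $\D\to\D^{\et}$ is injective, so the differential of a two-term primitive complex is injective. We may therefore identify a primitive module with the complex $[\D^n\xrightarrow{\Xi}\D^n]$ in degrees $-1,0$.

\subsection{A resolution by Toeplitz algebras}
Let $B$ be $U$ or $V$. Let $\ell^\infty(B)$ be the algebra of bounded sequences indexed by $\Z$, and let $c_0(B)$ be the ideal of null sequences. We let $\varphi$ act on them by the shift $(\varphi u)_n=u_{n+1}$.

Call a sequence $b=(b_n)_{n\in\Z}$ in $B^b$ \emph{admissible} if it has a constant value $b_-\in B^b$ for $n\ll0$ and a constant value $b_+\in A$ for $n\gg0$. By \eqref{eq:limits}, the sequence
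\[
\langle b\rangle=(\varphi^n(b_n))_{n\in\Z}
\]
is bounded in $B$. Let $T(B)\subset\ell^\infty(B)$ be the closure of the algebra of all such sequences. It is stable under $\varphi^{\pm1}$ and contains $c_0(B)$. Constant admissible sequences give a $\varphi$-equivariant isometric embedding $A\subset T(B)$.

Define ring homomorphisms $\tilde\alpha,\tilde\beta\colon T(U)\to T(V)$ by
\[
\tilde\alpha(u)_n=\alpha(u_n),\qquad \tilde\beta(u)_n=\beta(u_{n-1}),
\]
and put $\delta=\tilde\beta-\tilde\alpha$. They commute with $\varphi$ and agree on $A$. For admissible $b$, we have $\delta\langle b\rangle=\langle c\rangle$ with $c_n=b_{n-1}-b_n$. Hence $\delta$ takes values in $c_0(V)$.

\begin{prop}\label{prop:resolution}
\begin{enumerate}
\item The map $\langle b\rangle\mapsto(b_-,b_+^{\cris})$ induces a $\varphi$-equivariant isometric isomorphism $T(B)/c_0(B)\simeq A^\partial$. Both $\tilde\alpha$ and $\tilde\beta$ induce the identity of $A^\partial$.
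\item The sequence $0\to A\to T(U)\xrightarrow{\delta}c_0(V)\to0$ is exact. Every $z\in c_0(V)$ has a preimage of valuation at least $v(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient valuation on $\ell^\infty(B)/c_0(B)$ is $\liminf_{|n|\to\infty}v(u_n)$. By \eqref{eq:limits}, its value on $\langle b\rangle$ is $\min(v(b_-),v(b_+^{\cris}))$. The image of $B^b\times A$ in $A^\partial$ is dense. Passing to completions proves (1).

For (2), let $c=\sum[x_i]\pi^i\in B^b$. Let $c^-$ be the sum of the terms with $\nu(x_i)\leq0$, and let $c^+=c-c^-\in A$. The formula for the Gauss valuations gives
\begin{equation}\label{eq:split}
v_t(c^-)\geq v_r(c)\ \text{ for } t\leq r,\qquad v_t(c^+)\geq v_r(c)\ \text{ for }t\geq r.
\end{equation}
Let $\sigma_m(c)$ be the admissible sequence equal to $c^-$ for $n<m$ and to $-c^+$ for $n\geq m$. For a finitely supported sequence $c=(c_m)$ in $B^b$, put $\sigma(c)=\sum_m\sigma_m(c_m)$.

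The valuation of $\varphi^n(b_n)$ in $U$ is $\min(v_{q^n}(b_n),v_{q^{n+1}}(b_n))$, and that of $\varphi^m(c_m)$ in $V$ is $v_{q^m}(c_m)$. So \eqref{eq:split}, with $r=q^m$, gives
\[
\delta\langle\sigma(c)\rangle=\langle c\rangle,\qquad v(\langle\sigma(c)\rangle)\geq v(\langle c\rangle).
\]
The elements $\langle c\rangle$ form a dense subgroup of $c_0(V)$. Successive approximation now yields the required preimages.

Finally, let $b$ be admissible and put $c_n=b_{n-1}-b_n$. The sequence $b-\sigma(c)$ is constant and admissible, so its value $a$ lies in $A$. We have $v(\langle b\rangle-a)\geq v(\delta\langle b\rangle)$. Approximating an element of $\ker\delta$ by elements $\langle b\rangle$, we see that it lies in the closure of $A$. Since $A$ is complete, $\ker\delta=A$.
\end{proof}

For the rest of this section, $I$ is compact and we omit it from the notation. Define the \emph{Toeplitz algebra} $\cT_B=T(B)\langle\Phi\rangle$ and its ideal $\cK_B=c_0(B)\langle\Phi\rangle$. The maps $\tilde\alpha$, $\tilde\beta$, $\delta$ extend coefficientwise. We obtain exact sequences of $\D$-bimodules
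\begin{gather}
0\to\cK_B\to\cT_B\to\D^\partial\to0,\label{eq:symbol}\\
0\to\D\to\cT_U\xrightarrow{\ \delta\ }\cK_V\to0.\label{eq:cech}
\end{gather}
In \eqref{eq:cech}, preimages can again be chosen without loss of valuation.

Let $e_n\in c_0(B)$ be the characteristic function of $n$, and put $e=e_0$. We have $\Phi e_{n+1}=e_n\Phi$. It follows that $e\cT_Be=B$, and that $\cK_B$ is the closure of the two-sided ideal generated by $e$.

\subsection{A Morita lemma}

\begin{lemma}\label{lem:morita}
Let $\cT$ be a Banach algebra, let $e\in\cT$ be an idempotent, and let $\cK$ be the closure of $\cT e\cT$. Then $\cT e\otimes_{e\cT e}-$ is an equivalence from $\Perf(e\cT e)$ to the category of perfect $\cT$-complexes $N$ with $(\cT/\cK)\otimes_{\cT}N$ acyclic. Its inverse is $N\mapsto eN$.
\end{lemma}

\begin{proof}
The module $\cT e$ is finite projective, its endomorphisms are the right multiplications by $e\cT e$, and $(\cT/\cK)\otimes\cT e=0$. So the functor is fully faithful and lands in the stated category. Its essential image is the thick subcategory generated by $\cT e$, and on this subcategory its inverse is $N\mapsto eN$.

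Let $N$ be a complex of finite projective modules in degrees $[a,b]$ with $(\cT/\cK)\otimes N$ acyclic. The module $H=H^b(N)$ is finitely generated, and $H=\cK H$. For a column $x$ of generators, write $x=\kappa x$ with $\kappa$ a matrix over $\cK$. Write $\kappa=\kappa'+\kappa''$, where $\kappa'$ has entries in $\cT e\cT$ and $v(\kappa'')>0$. Then $x=(1-\kappa'')^{-1}\kappa'x$. Hence $H$ is generated by finitely many elements of $eH$. Lifting them gives a map $f\colon(\cT e)^m\to N^b$ that is surjective onto $H$.

If $a=b$, then $N^b$ is a direct summand of $(\cT e)^m$. If $a<b$, the last differential of the cone of $(\cT e)^m[-b]\to N$ is split surjective. This cone is therefore homotopy equivalent to a complex of finite projective modules in degrees $[a,b-1]$. It is again killed by $\cT/\cK$, so we conclude by induction on $b-a$.
\end{proof}

\section{Index bundles of primitive complexes}\label{sec:ind}

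\subsection{The index functor}
Let $I$ be compact. Write $\Prim(\cT_B)$ for the category of perfect $\cT_B$-complexes killed by $\D^\partial$. By \eqref{eq:symbol} and Lemma \ref{lem:morita}, we have $\Perf(B)\simeq\Prim(\cT_B)$.

We have $\tilde\alpha(ue)=\alpha(u)e$ and $\tilde\beta(ue)=\beta(u)e_1$ for $u\in U$. Right multiplication by $\Phi^{-1}$ is an isomorphism $\cT_Ve_1\to\cT_Ve$, and $\beta(u)e_1\Phi^{-1}=\Phi^{-1}\beta(u)e$. So the equivalences carry $\alpha^*$ and $\beta^*$ to $\tilde\alpha^*$ and $\tilde\beta^*$. Theorem \ref{thm:known}.(1) then gives
\begin{equation}\label{eq:equalizer}
\Perf(X_S)\simeq\operatorname{Eq}\big(\tilde\alpha^*,\tilde\beta^*\colon\Prim(\cT_U)\rightrightarrows\Prim(\cT_V)\big).
\end{equation}

\begin{definition}
Let $M\in\Prim(\D_I)$. Since $\tilde\alpha$ and $\tilde\beta$ agree on $\D_I$, both pullbacks of $\cT_U\otimes_{\D_I} M$ are equal to $\cT_V\otimes_{\D_I} M$. The resulting object of \eqref{eq:equalizer} is the \emph{index bundle} $\ind M\in\Perf(X_S)$.
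\end{definition}

Base change in $S$ and shrinking $I$ induce homomorphisms of all the rings involved. These homomorphisms preserve $e$ and $\Phi$, so $\ind$ is compatible with them.

Here is a concrete description. Put
\[
P_B=e\cT_B=\Big\{\sum_j b_j\Phi^j: b_j\in B,\ v(b_j)+w_I(j)\to\infty\Big\}.
\]
This is a $(B,\D_I)$-bimodule, with $(b\Phi^j)(a\Phi^i)=b\varphi^j(a)\Phi^{i+j}$. The complex $\ind M$ is $P_U\otimes M$ on the annulus. Its pullbacks along $\alpha$ and $\beta$ are identified with $P_V\otimes M$ by the maps
\begin{equation}\label{eq:gluing}
\sum b_j\Phi^j\mapsto\sum\alpha(b_j)\Phi^j,\qquad \sum b_j\Phi^j\mapsto\sum\beta(b_j)\Phi^{j+1}.
\end{equation}
In other words, the gluing is left multiplication by $\Phi$.

\begin{prop}\label{prop:ff}
For compact $I$, the functor $\ind$ is fully faithful.
\end{prop}

\begin{proof}
Let $M,N\in\Prim(\D_I)$. By \eqref{eq:equalizer} and adjunction, $R\Hom(\ind M,\ind N)$ is the fiber of
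\[
\delta\colon R\Hom_{\D_I}(M,\cT_U\otimes N)\to R\Hom_{\D_I}(M,\cT_V\otimes N).
\]
Since $N$ is primitive, \eqref{eq:symbol} shows that $\cK_V\otimes N\to\cT_V\otimes N$ is a quasi-isomorphism. By \eqref{eq:cech}, the natural map from $R\Hom_{\D_I}(M,N)$ to this fiber is therefore a quasi-isomorphism.
\end{proof}

\subsection{Binomials}
Let $d,h$ be coprime integers with $h\neq0$. Put
\[
\xi_{d,h}=\pi^d\Phi^h-[y],\qquad\text{where } y=\varpi^{q^{|h|}-1}.
\]

\begin{prop}\label{prop:binomial}
Let $I$ be compact.
\begin{enumerate}
\item Suppose that $d-h\theta>0$ for all $\theta\in I$. Then $\xi_{d,h}$ is primitive, and
\[
\ind(\D_I/\D_I\xi_{d,h})\simeq\begin{cases}\cO(d/h)&\text{if } h>0,\\ \cO(d/h)[1]&\text{if } h<0.\end{cases}
\]
\item Let $R=F$, let $z$ be a pseudo-uniformizer, and let $x\in X$ be the closed point defined by $\pi-[z]$. Then $a=(\pi-[z])^m$ is primitive, and $\ind(\D_I/\D_Ia)\simeq\cO_X/\mathfrak m_x^m$.
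\end{enumerate}
\end{prop}

\begin{proof}
Write $\xi=\xi_{d,h}$. Its image in $\D_I^{\cris}$ is the unit $\pi^d\Phi^h$. In $\D_I^{\et}$ we have $v([y]^{\pm1})=0$ and $v(\pi^d\Phi^h)=d+w_I(h)>0$, so $\xi$ is a unit there too.

Let $P=P_B$ for $B=U$ or $V$. Write $P_{<m}$ and $P_{\geq m}$ for the closed spans of the $\Phi^j$ with $j<m$ and $j\geq m$. Right multiplication by $\xi$ is $B$-linear, and
\[
\Phi^j\xi=\pi^d\Phi^{j+h}-[y^{q^j}]\Phi^j .
\]
If $h>0$, compose it with the projection that forgets $\Phi^0,\dots,\Phi^{h-1}$. If $h<0$, restrict it to $P_{<0}\oplus P_{\geq|h|}$. In the two cases we obtain block diagonal maps
\begin{equation}\label{eq:blocks}
P_{<0}\oplus P_{\geq0}\to P_{<0}\oplus P_{\geq h},\qquad P_{<0}\oplus P_{\geq|h|}\to P_{<0}\oplus P_{\geq0}.
\end{equation}

We claim that these are isomorphisms. In both cases, the first block is the isomorphism $\Phi^j\mapsto-[y^{q^j}]\Phi^j$ followed by $1-\Sigma_-$. The second block is $1-\Sigma_+$ followed by the isomorphism $\Phi^j\mapsto\pi^d\Phi^{j+h}$. Here
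\[
\Sigma_-(\Phi^j)=\pi^d[y^{-q^j}]\Phi^{j+h},\qquad \Sigma_+(\Phi^j)=\pi^{-d}[y^{q^j}]\Phi^{j-h},
\]
and a term that leaves the source of the block is replaced by zero. On the line $B\Phi^j$, these operators raise valuations by at least
\[
d+w_I(h)+v_B([y^{-q^j}]),\qquad -d+w_I(-h)+v_B([y^{q^j}])
\]
respectively, where $v_B$ is the valuation of $B$. The first number tends to $d+w_I(h)>0$ as $j\to-\infty$. The second tends to infinity as $j\to\infty$. So outside finitely many indices, both exceed a fixed positive constant. An orbit of a shift meets each index at most once. Hence the powers of $\Sigma_\pm$ tend to zero in operator norm, which proves the claim.

Suppose that $h>0$. By the claim, $\xi$ is injective on $P$, and its cokernel is free with basis $\Phi^0,\dots,\Phi^{h-1}$. In the cokernel, $\Phi^h=\pi^{-d}[y]$. By \eqref{eq:gluing}, the basis $\epsilon_j=[\varpi^{-q^j}]\Phi^j$ satisfies \eqref{eq:standard}.

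Suppose that $h<0$. By the claim, $\xi$ is surjective on $P$. Its kernel is free, and the coefficient functionals $b_0,\dots,b_{|h|-1}$ form a basis of the dual. On the kernel, $b_{|h|}=\pi^{-d}[y]b_0$. The gluing of the dual bundle sends $b_j$ to $b_{j+1}$. The same change of basis shows that the dual is $\cO(d/|h|)$. So the kernel is $\cO(d/h)$, placed in degree $-1$. This proves (1).

For (2), the element $a$ has nonzero image in the two fields $A^{\et}$ and $A^{\cris}$, so it is primitive. It acts on $B\Phi^j$ by $\varphi^j(a)=(\pi-[z^{q^j}])^m$. This is a nonzero element of the domain $B$. For $|j|\gg0$, one of the terms $\pi$, $[z^{q^j}]$ dominates the other, so $\varphi^j(a)$ is a unit whose inverse is bounded independently of $j$. Hence $a$ is injective on $P$, with cokernel $\bigoplus_jB/\varphi^j(a)$. With the gluing \eqref{eq:gluing}, this is $\cO_X/\mathfrak m_x^m$.
\end{proof}

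\subsection{The derived equivalence}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
Write $I$ as an increasing union of compact intervals $I_m$. We define $\ind$ by base change to any $\D_{I_m}$. The maps $\D_{I_{m+1}}\to\D_{I_m}$ have dense image, so $\D_I=R\varprojlim\D_{I_m}$ by the Mittag-Leffler theorem. Hence, for perfect complexes $M,N$ over $\D_I$,
\[
R\Hom_{\D_I}(M,N)=R\varprojlim_m R\Hom_{\D_{I_m}}(\D_{I_m}\otimes M,\D_{I_m}\otimes N).
\]
If $M$ and $N$ are primitive, Proposition \ref{prop:ff} identifies this system with the constant system $R\Hom(\ind M,\ind N)$. So $\ind$ is fully faithful.

The category $\Prim(\D_I)$ is idempotent complete, so the essential image of $\ind$ is thick. An element of $\D_I$ that is primitive over every $\D_{I_m}$ is primitive, because its inverses are compatible. Since $I\neq\R$, it is bounded above or below. If it is bounded above, the elements $\xi_{d,1}$ show that the image contains $\cO(d)$ for all $d\gg0$. If it is bounded below, the elements $\xi_{d,-1}$ show that the image contains $\cO(-d)$ for all $d\gg0$. Lemma \ref{lem:generate} finishes the proof.
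\end{proof}

\begin{remark}
Cohomology has a simple form in these terms. Take $I=\{0\}$. Then $A$, $A^\partial$, $T(B)$ and $c_0(B)$ are right $\D_0$-modules, with $\Phi$ acting by $\varphi^{-1}$, and $c_0(B)=P_B$. For primitive $M$, the complex $R\Gamma(X_S,\ind M)$ is the fiber of $\delta\colon c_0(U)\otimes M\to c_0(V)\otimes M$. As $A^\partial\otimes M$ is acyclic, we may replace $c_0(U)$ by $T(U)$. Proposition \ref{prop:resolution} gives
\[
R\Gamma(X_S,\ind M)\simeq A\otimes_{\D_0}M.
\]
For example, $H^0(X_S,\cO(1))$ is the cokernel of $\pi\varphi^{-1}-[\varpi^{q-1}]$ on $A$.
\end{remark}

\section{Vector bundles on noncommutative Fargues--Fontaine curves}\label{sec:bundles}

In this section, $R=F$.

\subsection{The hearts}

\begin{proof}[Proof of Theorem \ref{thm:hearts}]
Let $\vartheta$ be a cut. If it is not an irrational number, then $\D_\vartheta$ is a filtered union of rings $\D_I$. Perfect complexes, their morphisms, and contracting homotopies over $\D_\vartheta^\partial$ are all defined at a finite stage. So in every case, Theorem \ref{thm:derived} gives an equivalence
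\[
\ind\colon\Prim(\D_\vartheta)\simeq D^b(X).
\]

Let $h>0$. If $d/h>\vartheta$, then $\xi_{d,h}$ satisfies the hypothesis of Proposition \ref{prop:binomial} on a sufficiently small interval defining $\D_\vartheta$. If $d/h<\vartheta$, then $\xi_{-d,-h}$ does. Together with Proposition \ref{prop:binomial}.(2), this shows that every indecomposable object of $\cA_\vartheta$ is the index bundle of a cyclic primitive module.

Every object of $D^b(X)$ is a finite sum of shifts of these indecomposable objects. Hence every primitive complex is a finite sum of shifts of these cyclic modules. In particular, its cohomology modules are primitive. Moreover, it has cohomology only in degree zero if and only if its index bundle lies in $\cA_\vartheta$.

Thus $\ind$ restricts to an equivalence from primitive modules to $\cA_\vartheta$, and it preserves $\Ext$ groups. The kernel and cokernel of a map of primitive modules are the cohomology modules of its cone, so they are primitive. An extension of primitive modules is a primitive complex in degree zero, so it is primitive. Statements (1) and (2) follow from \S\ref{sec:hearts}.
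\end{proof}

\subsection{Primitivity as a finiteness condition}
From now on, $\theta$ is irrational. Let $L$ be one of the discretely valued fields $A^{\et}$, $A^{\cris}$. A nonzero element of $L\langle\Phi\rangle_\theta$ has a unique term of least valuation, so it can be written as $a\Phi^j(1-\epsilon)$ with $v(\epsilon)>0$. Hence $\D_\theta^{\et}$ and $\D_\theta^{\cris}$ are division algebras, and their valuations are multiplicative.

The module $P_U$ is the completed base change of $\D_\theta$ along $A\to U$. So $P_U\otimes M$ is the restriction of $M$ to a fundamental annulus. The next result justifies Remark \ref{rem:meaning}.

\begin{prop}\label{prop:fredholm}
A perfect complex $M$ over $\D_\theta$ is primitive if and only if $P_U\otimes_{\D_\theta}M$ is a perfect complex of $U$-modules.
\end{prop}

\begin{proof}
One direction is part of the construction of $\ind$. For the other, let $\mathcal B$ be the ring of continuous $U$-linear endomorphisms of $P_U$, acting from the right. Let $\mathcal Q$ be its quotient by the closure of the ideal of maps that factor continuously through a finite free module. The action of $\cT_U$ on $P_U$ induces a homomorphism $\D_\theta^\partial\to\mathcal Q$.

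The two central idempotents of $\D_\theta^\partial$ map to the classes of the projections onto $P_{<0}$ and $P_{\geq0}$. These classes are nonzero. Indeed, otherwise the identity of $P_{<0}$ or $P_{\geq0}$ would be a norm limit of maps with image in the span of finitely many $\Phi^j$. Such a map would then be invertible, which is absurd.

Suppose that $P_U\otimes M$ is perfect. Choose a quasi-isomorphism $N\to P_U\otimes M$, with $N$ a bounded complex of finite projective $U$-modules. It is continuous. Its cone is a bounded exact complex of direct summands of modules isomorphic to $c_0(U)$. By the open mapping theorem, any continuous surjection of Banach $U$-modules onto such a summand has a continuous section. So the cone is continuously contractible.

The identity of $P_U\otimes M$ is therefore continuously homotopic to a map that factors through $N$. Hence $\mathcal Q\otimes M$ is contractible. On the other hand, $\D_\theta^\partial\otimes M$ is homotopy equivalent to a finite sum of shifts of $\D_\theta^{\et}$ and $\D_\theta^{\cris}$. Each such summand remains nonzero over $\mathcal Q$. So there are no summands, and $M$ is primitive.
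\end{proof}

\subsection{The index theorem}
Let $D$ be $\D_\theta^{\et}$ or $\D_\theta^{\cris}$. Recall that $GL_n(D)$ is generated by the elementary matrices, which are commutators, and by the matrices $\diag(g,1,\dots,1)$. The map $v\circ\det\colon GL_n(D)\to\R$ is the homomorphism taking the value $v(g)$ on the latter (see \cite{Die}).

\begin{lemma}\label{lem:szego}
We have $\rk_\theta(\Xi)\geq0$ for every primitive matrix $\Xi$. If $\Xi$ is invertible over $\D_\theta$, then $\rk_\theta(\Xi)=0$.
\end{lemma}

\begin{proof}
The second statement follows from the first, applied to $\Xi$ and $\Xi^{-1}$. To prove the first, we express $v\circ\det$ through ordinary minors.

Write $D=L\langle\Phi\rangle_\theta$. The left $L$-Banach space $D^n$ has the orthogonal basis $\Phi^j\epsilon_i$, where $j\in\Z$ and $1\leq i\leq n$. For independent vectors $x_1,\dots,x_m$, consider the valuation $v(x_1\wedge\dots\wedge x_m)$. It is the minimum, over all sets of $m$ basis vectors, of the valuation of the corresponding minor plus the valuations of these basis vectors. By orthogonalization, it is also the sum over $i$ of the quotient valuations of $x_i$ modulo the span of $x_1,\dots,x_{i-1}$.

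For $G\in GL_n(D)$ and a subspace $\Lambda$ with basis $x_1,\dots,x_m$, put
\[
\tau(G,\Lambda)=v(x_1G\wedge\dots\wedge x_mG)-v(x_1\wedge\dots\wedge x_m).
\]
This is independent of the basis, and it has the following properties.
\begin{enumerate}
\item[(a)] We have $\tau(GH,\Lambda)=\tau(G,\Lambda)+\tau(H,\Lambda G)$.
\item[(b)] If $G$ changes valuations by at most $c$, and $\Lambda\subset\Lambda'$ has codimension $t$, then $|\tau(G,\Lambda')-\tau(G,\Lambda)|\leq ct$.
\item[(c)] If $v(G^{-1}G'-1)>0$, then $\tau(G',\Lambda)=\tau(G,\Lambda)$.
\end{enumerate}
Property (b) follows from the description by quotient valuations. Property (c) holds because $G^{-1}G'$ is an isometry.

Let $\Lambda_N$ be the span of the $\Phi^j\epsilon_i$ with $0\leq j<N$. We claim that
\[
\tau(GH,\Lambda_N)=\tau(G,\Lambda_N)+\tau(H,\Lambda_N)+O(1)\qquad\text{as } N\to\infty.
\]
By (c), applied to $G$ and to $GH$, we may assume that the entries of $G$ are Laurent polynomials in $\Phi$. Then $\Lambda_N$ and $\Lambda_NG$ have bounded codimension in their sum, so the claim follows from (a) and (b).

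Thus $G\mapsto(\tau(G,\Lambda_N))_N$ is a homomorphism to the abelian group of real sequences modulo bounded ones. Its value on $\diag(g,1,\dots,1)$ is $(Nv(g))_N$, because $v$ is multiplicative on $D$. Hence
\[
v(\det G)=\lim_{N\to\infty}\tau(G,\Lambda_N)/N.
\]

Now let $\Xi$ be primitive. The minors of the vectors $\Phi^j\epsilon_i\Xi$ lie in $A$. The map $A\to A^{\et}$ preserves valuations, and $A\to A^{\cris}$ does not decrease them. So $\tau(\Xi^{\cris},\Lambda_N)\geq\tau(\Xi^{\et},\Lambda_N)$ for all $N$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $M$ be the cokernel of a primitive matrix $\Xi$ of size $n$. By the proof of Theorem \ref{thm:hearts}, $M$ is also the cokernel of a diagonal matrix $\Xi'$, of some size $n'$, whose entries are as in Proposition \ref{prop:binomial}. Let $f\colon\D_\theta^n\to M$ and $f'\colon\D_\theta^{n'}\to M$ be the two surjections. As in Schanuel's lemma, both $(f,0)$ and $(0,f')$ differ from $(f,f')$ by an automorphism of $\D_\theta^{n+n'}$. Comparing their kernels gives
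\[
\diag(\Xi,1_{n'})=G\,\diag(1_n,\Xi')\,H
\]
with $G,H$ invertible over $\D_\theta$. This proves (1).

By Lemma \ref{lem:szego}, we have $\rk_\theta(\Xi)=\rk_\theta(\Xi')$. Directly from the definition,
\[
\rk_\theta(\xi_{d,h})=d-h\theta,\qquad \rk_\theta((\pi-[z])^m)=m.
\]
By Proposition \ref{prop:binomial}, the corresponding index bundles have $(\deg,\rk)$ equal to $(d,h)$ and $(m,0)$. This proves the formula in (2). All these ranks are positive. So $\rk_\theta(\Xi)=0$ forces $M=0$, and then $\Xi$ is invertible. Finally, $K_0(\cA_\theta)=K_0(X)=\Z^2$, and every positive element of $\Z+\theta\Z$ is an integer multiple of one of the ranks above. This proves (2).

For (3), the substitution $\Phi\mapsto\pi^n\Phi$ is an isomorphism $\D_\theta\to\D_{\theta+n}$ that preserves primitivity. Conversely, an equivalence $\cA_\theta\simeq\cA_{\theta'}$ induces an isomorphism of ordered groups $\Z+\theta\Z\simeq\Z+\theta'\Z$. Such an isomorphism is multiplication by a positive real number. Since $\Ext^1(\cO(\mu),\cO(\mu))=0$, the skyscraper sheaves of length one are exactly the objects that have nontrivial self-extensions and whose endomorphism ring is a division ring. They are therefore preserved. They have rank one in the sense of (2), so the equivalence preserves these ranks.

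Take an integer $d>\theta$. The object $\cO(d)$ is indecomposable, has irrational rank $d-\theta$, and maps nontrivially to a skyscraper sheaf. Its image has the same properties, so it is $\cO(d'/h')$ with $h'>0$. Comparing ranks gives $\theta\equiv h'\theta'\pmod\Z$. By symmetry, $\theta'\equiv h\theta\pmod\Z$ for some $h>0$. As $\theta$ is irrational, $hh'=1$. Hence $\theta-\theta'\in\Z$.
\end{proof}

\begin{example}
Let $G\in GL_n(A)$ be the Frobenius matrix of a $\varphi$-module over $A$. Let $s_i^{\et}$ and $s_i^{\cris}$ be its Newton slopes over $F$ and over $k$, listed with multiplicity. By the Dieudonn\'e--Manin classification, a change of basis over $A^{\et}$ or $A^{\cris}$ splits $\Phi-G$ into blocks with determinants $\pm(\Phi^h-\pi^d)$. So $\Phi-G$ is primitive for every irrational $\theta$, and
\[
\rk_\theta(\Phi-G)=\sum_i\min(s_i^{\cris},-\theta)-\sum_i\min(s_i^{\et},-\theta).
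\]
The nonnegativity of these numbers is Grothendieck's specialization theorem for Newton polygons (see \cite{Katz}) in this setting. The gap between the two polygons is thus measured by the ranks of vector bundles on the curves $X^\theta$.
\end{example}

\section{Families of vector bundles}\label{sec:families}

In this section, we indicate the base ring in the notation, as in $\D_\theta(R)$ and $M_R$. Fix an irrational number $\theta$ and a point $s\in S$. Let $K$ be the completed residue field of $s$, and let $F$ be a completed algebraic closure of $K$. We let $R'$ run through the rings of functions on rational neighborhoods of $s$.

The rings $\D_\theta(R')$ need not have dense image in $\D_\theta(K)$. We therefore approximate in the ideals $\cK_B$, where $B=U$ or $V$. They have the following two properties.
\begin{enumerate}
\item[(i)] The union of the images of the $\cK_B(R')$ is dense in $\cK_B(K)$.
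\item[(ii)] If an element of $\cK_B(R')$ has positive valuation over $K$, then it has positive valuation over a smaller neighborhood.
\end{enumerate}
Indeed, finite sums of terms $[x]\pi^ie_n\Phi^j$ with distinct $(i,n,j)$ are dense, and the valuation of such a sum is the minimum over its terms. Property (i) follows from the density of $\varinjlim R'$ in $K$ and the continuity of $x\mapsto[x]$ for the Gauss valuations. Property (ii) follows because an inequality $\nu(x)>c$ in $K$ persists on a rational neighborhood.

\begin{lemma}\label{lem:spread}
Let $M\in\Prim(\D_\theta(R))$ be a complex in degrees $\leq b$. If $H^b(M_F)=0$, then $H^b(M_{R'})=0$ for some $R'$.
\end{lemma}

\begin{proof}
After adding contractible complexes and rescaling, we may assume that $M$ ends with
\[
\D_\theta^l\xrightarrow{\ \Xi'\ }\D_\theta^m\xrightarrow{\ \Xi\ }\D_\theta^n\to0,\qquad v(\Xi)\geq0.
\]
The group $H^b$ vanishes if and only if $\Xi$ has a left inverse.

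We first descend from $F$ to $K$. Let $\D^+\subset\D_\theta$ be the subring where $v\geq0$. For some $N\geq1$, the cokernel of $\Xi$ over $\D^+(F)$ is killed by $\pi^{N-1}$. The ring $\D^+(K)/\pi^N$ is free over $W(\cO_K)/\pi^N$, with basis $\pi^{\lceil j\theta\rceil}\Phi^j$, and similarly for $F$. The map $W(\cO_K)/\pi^N\to W(\cO_F)/\pi^N$ is faithfully flat, because both rings are flat over $\cO_E/\pi^N$ and $\cO_K\to\cO_F$ is faithfully flat. So the cokernel of $\Xi$ over $\D^+(K)/\pi^N$ is killed by $\pi^{N-1}$. Hence some left multiple of $\Xi$ has the form $\pi^{N-1}(1+\pi G)$ with $v(G)\geq0$. It follows that $\Xi$ has a left inverse $Z_0$ over $\D_\theta(K)$.

Next we spread out. Since $M$ is primitive, $\Xi$ has a left inverse over $\D_\theta^\partial(R)$. Lift it to a matrix $Z$ over $\cT_U(R)$, so that $Z\Xi-1$ has entries in $\cK_U(R)$. Over $\D_\theta^\partial(K)$, we have $(Z_0-Z)\Xi=0$ and the complex $M$ is exact. We can therefore write
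\[
Z_0=Z+\kappa+Y\Xi',
\]
with $\kappa$ over $\cK_U(K)$ and $Y$ over $\cT_U(K)$. Put $\eta=\delta Y$, a matrix over $\cK_V(K)$. From $Z_0\Xi=1$, $\Xi'\Xi=0$ and $\delta Z_0=0$, we get
\begin{equation}\label{eq:two}
(Z\Xi-1)+\kappa\Xi=0,\qquad \delta Z+\delta\kappa+\eta\Xi'=0 .
\end{equation}
Every summand here has entries in $\cK_U$ or $\cK_V$. By (i) and (ii), there are matrices $\kappa'$ over $\cK_U(R')$ and $\eta'$ over $\cK_V(R')$, for some $R'$, for which both left sides of \eqref{eq:two} have positive valuation.

By \eqref{eq:cech}, choose $Y'$ over $\cT_U(R')$ with $\delta Y'=\eta'$. Put $Z'=Z+\kappa'+Y'\Xi'$. Then $v(Z'\Xi-1)>0$ and $v(\delta Z')>0$. Subtract from $Z'$ a preimage of $\delta Z'$ of positive valuation. The result $Z''$ lies in the kernel of $\delta$, so it has entries in $\D_\theta(R')$. We still have $v(Z''\Xi-1)>0$. Hence $Z''\Xi$ is invertible, and $\Xi$ has a left inverse over $\D_\theta(R')$.
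\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
A two-term primitive complex has injective differential. So (2) implies (1), by the proof of Theorem \ref{thm:hearts} and the compatibility of $\ind$ with base change.

Assume (1). By Theorem \ref{thm:hearts}, $M_F$ is homotopy equivalent to a complex of finite free modules in degrees $-1,0$. Suppose that the top degree $b$ of $M$ is positive. By Lemma \ref{lem:spread}, the last differential becomes split surjective on a neighborhood of $s$, and we may cancel the last term. Repeating this, we may assume that $M$ lies in degrees $\leq0$.

The map $a\Phi^j\mapsto\Phi^{-j}a$ identifies $\D_\theta^{\mathrm{op}}$ with $\D_{-\theta}$. So the dual $\Hom(M,\D_\theta)$ is a primitive complex over $\D_{-\theta}$. It lies in degrees $\geq0$, and over $F$ it has no cohomology in degrees $>1$. The same argument cancels its terms in degrees $>1$ on a smaller neighborhood. Dualizing back gives (2).
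\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Continuum envelopes}
The sheaves $\cO(\theta^-)$ of \cite{DJL} are colimits of chains of nonzero maps $\cO(\mu_0)\to\cO(\mu_1)\to\cdots$, where the $\mu_i$ are the even convergents of $\theta$. It is shown there that the shifted maps are epimorphisms in $\cA_\theta$. Under Theorem \ref{thm:hearts}, they become surjections of cyclic primitive modules, whose colimit is a cyclic $\D_\theta$-module. Both coherent sheaves and primitive modules are finitely presented objects. Hence the two colimits have the same endomorphism ring. In this way, the division algebras of \cite{DJL}, which depend on the Diophantine properties of $\theta$, are endomorphism rings of cyclic modules over a single explicit algebra.

\subsection{Comparison with noncommutative tori}\label{sec:tori}
A holomorphic structure on a free module over a noncommutative torus $A_\theta$ is presented by a matrix $\bar\partial-a$ over the ring of differential operators $A_\theta[\bar\partial]$. The algebra $\D_\theta$ plays the role of this ring of operators, and primitivity plays the role of ellipticity. We have not constructed an analogue of the function algebra $A_\theta$ itself, over which the bundles would be finite projective.

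In both theories, vector bundles form an abelian category whose ranks fill the positive part of $\Z+\theta\Z$. The symmetries are different. Morita equivalence of noncommutative tori is governed by the action of $GL_2(\Z)$ on $\theta$ (see \cite{Rie}), and quadratic irrational numbers give self-equivalences that rescale the rank. By Theorem \ref{thm:index}.(3), only integer translations survive for the curves $X^\theta$. In particular, no noncommutative Fargues--Fontaine curve has real multiplication.

\end{document}
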